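\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\def\Om{\Omega}
\def\om{\omega}
\def\cO{{\mathcal O}}

\begin{document}

\title[Best multipliers and exponents]
{Best multipliers in height inequalities and approximation of bounded
degree in finite characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Thakur and Voloch bounded the height of an algebraic point on a
curve over a function field of characteristic $p$ by a multiple of its
discriminant. Their multiplier is at least $2$, and grows as the rank of
the Kodaira-Spencer map drops. We show that the multiplier is at most $2$
in every rank, unless the Kodaira-Spencer extension is destabilized by a
$p$-closed foliation, and that any other instability of this extension or
of its Frobenius pull-backs brings it below $2$. For odd $p$, this gives
non-isotrivial curves with multiplier less than $p/(p-1)$. For odd $p$ we
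also find the best multiplier depending only on the genus and the rank. In
maximal rank it is $2$, and not the conjectured $1$. Finally, we lower their
bound $(d+3+4r)/2$, for approximation in degree $r$ to a series of degree
$d$, to the optimal $d/2$ when $d\geq 16r-8$. This is one step of an
infinite hierarchy of sharp bounds.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Multipliers and exponents}

0.0 Let $k$ be an algebraically closed field of characteristic $p>0$, and
$S$ a smooth projective curve over $k$ with function field $K$. Let
$X\to S$ be a smooth projective surface whose generic fiber $C$ is a
smooth, geometrically connected curve of genus $g\geq 2$. We view an
algebraic point of $C$ as the normalization $P:T\to X$ of a horizontal
curve. Its degree is arbitrary and it may be inseparable. Put
$$h(P)=\frac{\deg P^*\om_{X/S}}{[T:S]},\qquad d(P)=\frac{2g(T)-2}{[T:S]}.$$
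The {\em multiplier} $c(X)$ is the infimum of the $c\geq 0$ such that
$h(P)\leq c\,d(P)+O(1)$ for all $P$. Since $d(P)\geq -2$, the inequality
holds for every $c>c(X)$. The letter $q$ denotes a power of $p$, possibly $1$.

0.1 In characteristic zero, Vojta [Voj] proved $c(X)\leq 2$, and McQuillan
[McQ] and Yamanoi [Y] proved $c(X)\leq 1$. In characteristic $p$, let
$\rho$ be the rank of the Kodaira-Spencer (KS) map
$H^0(C,\om_C)\to H^1(C,\cO_C)\otimes\Om_K$. Kim [K] proved
$c(X)\leq 2g-2$ if $\rho\geq 1$, and $c(X)\leq 2$ if $\rho=g$. Kim, Thakur
and Voloch filled in the other ranks.

\begin{thm}
{\rm [KTV, 2.2]} If $\rho\geq 1$, then $c(X)\leq\max(2,(2g-2)/\rho)$.
\end{thm}

We know of no later improvement valid for all points; see [KPS] for an
extension of the method to orbifolds. In [KTV, 6.0] the authors ask for
the best multiplier in each rank, and suggest that it is $1$ for $\rho=g$.
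In [KTV, 2.3] they raise the more modest goal of reaching $2-2/g$.

0.2 Theorem 2 below replaces the rank by the instability and the
$p$-curvature of the KS extension. Outside one exceptional class of curves
the multiplier is at most $2$, and the bound {\em improves} as the
extension becomes more unstable. For $p=2$, Theorem 2 also improves
Theorem 1 for every curve of odd rank $\rho<g-1$. Theorem 3 shows that
finer invariants are needed: for odd $p$, the bound of Theorem 1 is
attained for every $g$ and $\rho$. This answers the question just quoted
for odd $p$, and rules out both $1$ and $2-2/g$ in maximal rank.

0.3 Let $F$ be a finite field and $\beta\in F((t^{-1}))$ algebraic of degree
$d$ over $F(t)$. Let $v=-\deg$ be the valuation. For algebraic $\alpha$, let
$H(\alpha)$ be the degree in $t$ of its primitive minimal polynomial. For
$r<d$, put
$$E_r(\beta)=\limsup\frac{v(\beta-\alpha)}{H(\alpha)},$$
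where $\alpha$ runs over the elements of degree at most $r$ over $F(t)$ in
an algebraic closure of $F((t^{-1}))$, and $H(\alpha)\to\infty$. Mahler [M]
showed that $E_1(\beta)$ can equal $d$. One has
$E_1(\beta)\leq\lfloor d/2\rfloor+1$ if $\beta$ satisfies no Riccati
equation (Osgood [O], Schmidt [Sc]), and even if it satisfies no Frobenius
equation (Lasjaunias and de Mathan [LdM]).

For general $r$, the bound of [KTV, 4.0] is $(d+3+4r)/2$, under a maximal
rank hypothesis. Theorem 4 lowers it to $d/2$ for $d\geq 16r-8$, under a
weaker hypothesis, and gives further bounds $d/3,d/4,\dots$ down to
$\sqrt{(8r-4)d}$. Theorem 5 shows that these are attained, the bound $d/2$
even in maximal rank. Section 6 lists what we could not decide.

\section{Differential equations and deformations}

1.0 Fix a separating element $t\in K$. The {\em KS extension} is the bundle
$V=\Om_X|_C$, which sits in an exact sequence
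$$0\to\cO_C\,dt\to V\to\om_C\to 0 .$$
The KS map is the coboundary, so $\rho=g+1-h^0(V)$.

Write $V^{(q)}$ for the pull-back by the $q$-th power absolute Frobenius,
and put
$$\mu=\sup\{\deg L/q:\ q\geq 1,\ L\subset V^{(q)}\text{ a line subbundle}\}.$$
By Riemann-Roch, $V^{(q)}\otimes\om_C^{-j}$ has a non-zero section when
$2j\leq q-2$. Hence $\mu\geq g-1$. Equality means that $V$ is strongly
semistable.

If $V$ is unstable, it has a unique line subbundle $L_0$ of degree
greater than $g-1$. We then put $\sigma=\deg V/L_0<g-1$. As observed in
[KTV, 2.2], we have $\sigma\geq\rho$. Indeed, $dt\notin H^0(L_0)$ gives
$h^0(L_0)\leq g-\rho$, and the non-zero map $L_0\to\om_C$ gives
$h^1(L_0)\geq 1$. So $\deg L_0\leq 2g-2-\rho$ by Riemann-Roch.

1.1 Choose $x\in k(X)$ with $dx\wedge dt\neq 0$. A line subbundle of $V$
other than $\cO_C\,dt$ is generically spanned by $dx-w\,dt$ for some
$w\in k(X)$. Put $D=\partial_t+w\partial_x$. The subbundle is
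{\em $p$-closed} if $D^p=0$, or equivalently if $D^px=0$. We call $X$
{\em special} if $V$ is unstable and $L_0$ is $p$-closed.

For each point $P$, the map $P^*\Om_X\to\Om_T$ is non-zero, as $T$ is
birational to its image. Pulling back by Frobenius, we get a non-zero map
$$\theta_P:P^*\Om_X^{(q)}\to\Om_T^{\otimes q}.$$
We say that $P$ is {\em tangent} to $L\subset V^{(q)}$ if $\theta_P$ kills
$L$ at the generic point of $T$.

{\bf Claim:} Let $L\subset V^{(q)}$ be a line subbundle of positive degree.
If infinitely many points are tangent to $L$, then $L=L_1^{(q)}$ for a
$p$-closed $L_1\subset V$.

{\bf Proof:} Since $\deg L>0$, the bundle $L$ is generically spanned by
$(dx)^{(q)}-w(dt)^{(q)}$ for some $w\in k(X)$. If $q>1$ and $w=w_1^p$, we
may replace $(q,w)$ by $(q/p,w_1)$ without changing the tangent points. So
assume that $q=1$ or $dw\neq 0$.

Discard the finitely many points which lie on a pole of $x$ or $w$, or on
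the divisor of $dx\wedge dt$. At any other point, $\partial_t$ and
$\partial_x$ preserve the local ring. If the point is tangent to $L$, then
$dt\neq 0$ on $T$, and $(dx/dt)^q=w$ on $T$.

Suppose $q>1$. Differentiating gives $w_t+w_x\,dx/dt=0$ on $T$, so
$w_t^q+w_x^qw$ vanishes on $T$. This function is not zero in $k(X)$,
because $dw\neq 0$ and so $w$ is not a $p$-th power. It therefore vanishes
at only finitely many points, a contradiction.

Suppose $q=1$. Then $D$ induces $d/dt$ on $k(T)$, and $(d/dt)^p=0$. So
$D^px$ vanishes at infinitely many points, and is zero. \qed

The case $q=1$ is a standard fact about foliations; see [Pe].

1.2 {\bf Claim:} If $p=2$ and $X$ is special, then $\sigma$ is even.

{\bf Proof:} The operator $D$ has square zero on the $4$-dimensional
$k(X)^2$-vector space $k(X)$. So it kills a non-square $\phi$, and $d\phi$
is a rational section of $L_0$. At a closed point of $C$, choose a
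uniformizer $u$ and a unit $z$ whose residue is not a square. Then $du,dz$
is a local basis of $V$. Writing $\phi=a^2+b^2u+c^2z+e^2uz$, we get
$$d\phi=(b^2+e^2z)\,du+(c^2+e^2u)\,dz .$$
The order of this form is twice the least of the orders of $b,c,e$. Hence
$\deg L_0$ is even, and so is $\sigma$. \qed

\section{Height inequalities for algebraic points}

2.0 We now state the improved inequality.

\begin{thm}
{\rm (1)} If $X$ is not special, then
$$c(X)\leq\frac{2g-2}{\mu}\leq 2 .$$
In particular, $c(X)<2$ if moreover $V$ is not strongly semistable, and
$c(X)\leq(2g-2)/(2g-2-\sigma)$ if moreover $V$ is unstable.

{\rm (2)} If $X$ is special and $\rho\geq 1$, then $c(X)\leq(2g-2)/\sigma$.
Here $\sigma\geq\rho$, and $\sigma$ is even if $p=2$.
\end{thm}

{\bf Proof:} We separate tangent from non-tangent points, as in [Voj]
and [K]. For a line bundle $M$ on $C$, let $h_M$ be the height defined, up
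to $O(1)$, by an extension of $M$ to $X$. Ample heights are bounded below,
so
\begin{equation}\label{cmp}
h_M\geq\lambda h-O(1)\quad\text{for every }\lambda<\deg M/(2g-2).
\end{equation}

Let $L\subset V^{(q)}$ be a line subbundle with quotient $G$. Saturating
$L$ on $X$, we get an exact sequence
$$0\to{\mathcal L}\to\Om_X^{(q)}\to I_Z\,{\mathcal G}\to 0,$$
with ${\mathcal L},{\mathcal G}$ invertible and $Z$ finite. If $P$ is not
tangent to $L$, then $\theta_P$ maps $P^*{\mathcal L}$ non-trivially to
$\Om_T^{\otimes q}$. Hence
\begin{equation}\label{nontan}
h_L(P)\leq q\,d(P)+O(1).
\end{equation}
If $P$ is tangent to $L$, then $\theta_P$ factors through the image of
$P^*\Om_X^{(q)}$ in $P^*{\mathcal G}$. The scheme $Z$ lies in the pull-back
of a fixed divisor on $S$, so this image has colength $O([T:S])$. Hence
\begin{equation}\label{tan}
h_G(P)\leq q\,d(P)+O(1).
\end{equation}

Suppose that $X$ is not special and $\mu>g-1$. Choose $L$ with $\deg L/q$
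close to $\mu$ and greater than $g-1$. If $L$ were $L_1^{(q)}$ with $L_1$
$p$-closed, then $L_1=L_0$ and $X$ would be special. By 1.1, only finitely
many points are tangent to $L$. Now (\ref{cmp}) and (\ref{nontan}) give
$c(X)\leq q(2g-2)/\deg L$, and so $c(X)\leq(2g-2)/\mu$.

Suppose that $\mu=g-1$. Choose $L$ with $\deg L/q$ close to $g-1$. Then
$\deg G/q\geq g-1$, and (\ref{cmp}), (\ref{nontan}), (\ref{tan}) give
$c(X)\leq 2$. This proves (1).

For (2), take $L=L_0$, so that $\deg L>\deg G=\sigma\geq\rho\geq 1$. Apply
the same three inequalities, and 1.2. \qed

2.1 Put $\rho^*=\rho$ for odd $p$, and $\rho^*=2\lceil\rho/2\rceil$ for
$p=2$. By Theorem 2, every curve with $\rho\geq 1$ satisfies
\begin{equation}\label{rank}
c(X)\leq\max\left(2,\frac{2g-2}{\rho^*}\right).
\end{equation}
For $p=2$ and $g\geq 3$, Kim's multiplier $2g-2$ thus drops to $g-1$.

2.2 Here is a curve whose multiplier is at most about $1+1/p$. Let $p$ be
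odd and $n=p^2+1$, and put
$D=\partial_t+(x^{p+1}+t^{p-1})\partial_x$. Since $D(x^p)=0$, induction
gives
$$f:=D^px=x^{n}+\sum_{l=0}^{p-1}x^{p(p-1-l)}\,\partial_t^l(t^{p-1}),
\qquad Df=D^p(Dx)=x^pf .$$
We have $f_x=x^{p^2}$ and $f(0)=-1$, so $f$ is separable in $x$. Let $C$ be
the smooth plane curve $y^n=f(x)$ over $k(t)$. It has $2g-2=n(n-3)$.

Consider the rational section $\eta=dx-(x^{p+1}+t^{p-1})\,dt$ of $V$. It
satisfies
$$f_x\,\eta=ny^{n-1}\,dy-x^py^n\,dt .$$
So it has a zero of order $n-1$ at each of the $n$ points with $y=0$. It
has a pole of order $p+1$ at each of the $n$ points at infinity, and no
other zeros or poles. It therefore spans a subbundle of degree
$n(n-p-2)>g-1$. This subbundle is $L_0$, and it is not $p$-closed, because
$f\neq 0$. Theorem 2 gives
$$c(X)\leq\frac{p^2-2}{p^2-p-1}<\frac{p}{p-1}.$$
As $\sigma=n(p-1)>0$, the KS extension does not split, and $C$ is not
isotrivial. As $\rho\leq\sigma$, the bound of Theorem 1 for this curve
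exceeds $p$.

\section{The best multiplier in each rank}

3.0 The bound (\ref{rank}) is attained.

\begin{thm}
Let $g\geq 2$ and $1\leq\rho\leq g$. Assume that $p$ is odd, or that $p=2$,
$\rho$ is even and $\rho<g$. Then there is a fibration $X\to S$ of genus
$g$, with KS map of rank $\rho$, such that
$$c(X)=\max(2,(2g-2)/\rho).$$
The lower bound is given by separable points of degree at most $4$.
\end{thm}

By (\ref{rank}), only the lower bound needs proof. Our points come from
graphs of Frobenius, a device which goes back to Voloch in this subject
(see [K]).

3.1 Suppose first that $\rho<g$. Put $\ell=2$ if $p$ is odd and $\ell=3$ if
$p=2$. Let $s=\rho/(\ell-1)$ and $K=k(t)$. For $\ell=2$, let $C$ be
$y^2=f_1(x)$ with $\deg f_1=2g+2$. For $\ell=3$, let $C$ be
$y^3=f_1(x)f_2(x)^2$ with
$$\deg f_1+\deg f_2=g+2,\qquad\deg f_1-\deg f_2\in\{0,3\}.$$
We take the polynomials monic, with all roots distinct. Of the roots of
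$f_1$, exactly $s$ have the form $t+b_j$ with $b_j\in k$. All the other
roots are constant. Then $C$ has genus $g$, and $x$ is unramified at infinity.

Let $W_j$ be the point above $x=t+b_j$, and put $G=(\ell-1)\sum W_j$, a
divisor of degree $\rho$. As a rational section of $V$, the form $dx$ is a
unit at the $W_j$. Elsewhere it has the same order as it has in $\om_C$.
This gives an exact sequence
$$0\to\om_C(-G)\to V\to\cO_C(G)\to 0 .$$

For $\ell=2$, the regular differentials are the $A(x)\,dx/y$ with
$\deg A<g$. For $\ell=3$, they are the $A\,dx/y+Bf_2\,dx/y^2$ with
$\deg A<\lfloor g/2\rfloor$ and $\deg B<\lceil g/2\rceil$, and the two terms
have orders $1$ and $0$ modulo $3$ at $W_j$. In both cases, vanishing on
$G$ means that the polynomials vanish at every $t+b_j$. So
$h^0(\om_C(-G))=g-\rho$, and $h^0(\cO_C(G))=1$ by Riemann-Roch. Since $dt$
maps to a non-zero section of $\cO_C(G)$, we get $h^0(V)=g-\rho+1$. Thus
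the KS map has rank $\rho$.

Let $P$ be a point with $x=t^q$, for large $q$. Each $t^q-t-b_j$ has $q$
simple roots, while $t^q-a$ has only one root for $a\in k$. So $T\to S$ is
a tame cyclic cover of degree $\ell$ with $sq+O(1)$ branch points. Also
$\om_C^{\ell}\cong x^*\cO(2g-2)$. Hence
$$d(P)=\rho q/\ell+O(1),\qquad h(P)=(2g-2)q/\ell+O(1),$$
and $c(X)\geq(2g-2)/\rho\geq 2$.

3.2 Now let $\rho=g$, with $p$ odd. Let $S$ be an elliptic curve, and
$\pi:Y\to S$ a double cover branched over a set $A$ of $2g-2$ points, all
defined over a finite field. Then $Y$ has genus $g$. We have
$\pi_*\cO_Y=\cO_S\oplus M^{-1}$ and $\om_Y=\pi^*M$, with $\deg M=g-1$. Let
$\iota$ be the involution of the cover. Fiber $Y\times Y$ over $S$ by
$(P_1,P_2)\mapsto\pi P_1+\pi P_2$, and put
$$\gamma(P_1,P_2)=(P_2,\iota P_1).$$
This automorphism has order $4$ and preserves the fibers. Its square
$(\iota,\iota)$ has finitely many fixed points. Let $X$ be a resolution of
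$(Y\times Y)/\langle\gamma\rangle$. It is a mixed quasi-\'etale surface in
the sense of [FP].

Let $\xi\in S(K)$ be the generic point, and $\tau(u)=\xi-u$. The generic
fiber $C'$ of $Y\times Y$ is given by $\pi P_2=\tau\pi P_1$. It is smooth
and geometrically connected, because $A$ and $\tau A$ are disjoint and
non-empty. The map $C'\to C$ is \'etale of degree $4$, and
$$V|_{C'}=p_1^*\om_Y\oplus p_2^*\om_Y .$$
Each projection $p_i:C'\to Y_K$ has degree $2$. Comparing degrees, we find
that $C$ has genus $g$.

We compute the rank. From $p_{1*}\cO_{C'}=\cO\oplus\pi^*\tau^*M^{-1}$ we get
$$H^0(C',p_1^*\om_Y)=H^0(Y_K,\om_Y)\oplus
H^0(Y_K,\pi^*(M\otimes\tau^*M^{-1})).$$
The bundle $M\otimes\tau^*M^{-1}$ has degree $0$. Its class in $S(K)$ is a
constant minus $(g-1)\xi$, which is not torsion. So its pull-back to $Y_K$
is non-trivial, and the second summand is zero. The same holds for $p_2$.
Thus the sections of $V|_{C'}$ are the pairs $(\eta_1,\eta_2)$ of regular
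differentials on $Y_K$. Such a pair is invariant under $\gamma$ exactly
when $\eta_1=\eta_2=\iota^*\eta_1$. As $p$ is odd, $\eta_1$ then comes from
$S$. So $h^0(V)=1$, and the KS map has rank $g$.

3.3 Let $q$ be large and such that everything is defined over
${\mathbb F}_q$. Let $\phi$ be the Frobenius endomorphism of $Y$ and of
$S$, and put $N=\deg(1-\phi)=q+O(\sqrt q)$. Let $T'$ be the normalization of
$$\{(Q,P_2)\in Y\times Y:\ \pi P_2=(1-\phi)\pi Q\}.$$
By the coordinate $Q$, it is a double cover of $Y$ with at most $2N(2g-2)$
branch points. Since $1-\phi$ is \'etale, there is at least one, and $T'$ is
connected.

Map $T'$ to $Y\times Y$ by $(\phi Q,P_2)$. The two coordinates have degrees
$2q$ and $2N$. The resulting map to $S$ is $\pi Q$, which is separable of
degree $4$. Let $P$ be the image point on $C$. The bundle $\om_C$ pulls
back to $\om_{C'}$, and the field of $P$ lies between $K$ and $k(T')$. Hence
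$$h(P)=\frac{(2g-2)(2q+2N)}{4}+O(1)=(g-1)(q+N)+O(1),$$
$$d(P)\leq\frac{2g(T')-2}{4}\leq(g-1)(N+1).$$
Letting $q\to\infty$, we get $c(X)\geq 2$. This completes the proof of
Theorem 3. \qed

\section{Approximation by algebraic functions of bounded degree}

4.0 In this section and the next, $K=F(t)$ and $K_\infty=F((t^{-1}))$, a
prime denotes $d/dt$, and $\beta$ is as in 0.3. Algebraic elements of
$K_\infty$ are separable over $K$. A polynomial
$$\Psi=\sum_{j=0}^nB_j(x)w^j\in K[x,w]$$
has {\em type} $(a,n)$ if $\deg B_j\leq a+2(n-j)$ for all $j$. We say that
$\beta$ satisfies an equation of this type if $\Psi(\beta,\beta')=0$ for
some non-zero such $\Psi$. Type $(0,1)$ is the Riccati equation.

Let $\delta$ be the least $a\geq 0$ such that $\beta$ satisfies an equation
of type $(a,1)$. Counting coefficients gives
$\delta\leq\lfloor d/2\rfloor-1$. We shall see in 5.0 that $\delta$ is
essentially a KS rank. Let $\nu_r$ be the least $n\geq 1$ such that $\beta$
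satisfies an equation of type $((2r-2)n,n)$. Thus $\nu_r\geq 2$ exactly when
$\delta>2r-2$.

\begin{thm}
Let $d\geq 2r$.

{\rm (1)} We have $E_r(\beta)\leq\max\bigl(d/\nu_r,\sqrt{(8r-4)d}\bigr)$.

{\rm (2)} If $\delta>2r-2$, then $E_r(\beta)\leq 2r+\delta$.

{\rm (3)} If $\delta>2r-2$ and $d\geq 16r-8$, then $E_r(\beta)\leq d/2$.
\end{thm}

Evaluating a differential polynomial at the approximants is the method of
Kolchin [Ko] and Osgood [O], and for $r=1$, part (2) is essentially their
bound. We shall also impose a high multiplicity at $(\beta,\beta')$, and
then study the curve on which the approximants are forced to lie.

4.1 Let $\alpha\in K_\infty$ have degree $r_1\leq r$ and height $H\geq 1$.
Let $T$ be the curve with function field $F(t,\alpha)$. On $T$, the
functions $\alpha$ and $t$ have degrees $H$ and $r_1$, and $v$ is a place of
degree one. Castelnuovo's inequality gives $g(T)\leq(r_1-1)(H-1)$. So the
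divisor $\Pi$ of zeros of $dt$ satisfies
\begin{equation}\label{Pi}
\deg\Pi\leq 2g(T)-2+2r_1\leq(2r-2)H .
\end{equation}
The polar divisor of $\alpha'$ is at most $2(\alpha)_\infty+\Pi$. For fixed
$\Psi$ of type $(a,n)$, the polar divisor of $\Psi(\alpha,\alpha')$ is thus
at most $(a+2n)(\alpha)_\infty+n\Pi$, up to a divisor of bounded degree.
Consequently
\begin{equation}\label{liou}
\Psi(\alpha,\alpha')=0\quad\text{or}\quad
v(\Psi(\alpha,\alpha'))\leq(a+2rn)H+O(1).
\end{equation}

4.2 {\bf Claim:} Fix $e>2r$. If $\alpha$ has degree at most $r$ and large
height $H$, and $v(\beta-\alpha)\geq eH$, then $\alpha\in K_\infty$ and
$v(\beta'-\alpha')\geq eH$.

{\bf Proof:} Let $q$ be least such that $\alpha_1=\alpha^q$ is separable.
Then $\alpha_1$ has height $H$, and $v(\beta^q-\alpha_1)\geq qeH$. The
discriminant of its minimal polynomial is a non-zero element of $F[t]$.
This gives $v(\alpha_1-\alpha_2)\leq(r-1)H$ for every other conjugate
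$\alpha_2$. Conjugates over $K_\infty$ are equally close to $\beta^q$, so
$\alpha_1\in K_\infty$.

On $K_\infty$ we have $v(z')\geq v(z)$. If $q>1$, it follows that
$v(\alpha_1')\geq qeH$. Then (\ref{liou}), with $\Psi=w$, gives
$\alpha_1'=0$. So $\alpha_1$ is a $p$-th power in $K(\alpha_1)$, contrary to
the choice of $q$. Hence $q=1$, and the claim follows. \qed

4.3 {\bf Claim:} Let $\Psi\neq 0$ have type $(a_0,n_0)$ and multiplicity at
least $m_0\geq 1$ at $(\beta,\beta')$. Suppose that
$$E_r(\beta)>e>\max\bigl(2r,(a_0+2rn_0)/m_0\bigr).$$
Then $\Psi$ has an irreducible factor $\Gamma$, of degree $n\geq 1$ in $w$
and of type $((2r-2)n,n)$, whose multiplicity $m$ at $(\beta,\beta')$
satisfies
\begin{equation}\label{key}
e\leq dm/n,\qquad d\,m(m-1)\leq(4r-2)\,n(n-1).
\end{equation}

{\bf Proof:} By 4.2, there are infinitely many $\alpha\in K_\infty$ of degree
at most $r$ with $v(\beta-\alpha)\geq eH$ and $v(\beta'-\alpha')\geq eH$.
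They satisfy $v(\Psi(\alpha,\alpha'))\geq m_0eH-O(1)$. By (\ref{liou}),
almost all the points $z=(\alpha,\alpha')$ lie on $\Psi=0$. Let $\Gamma$ be
an irreducible factor of $\Psi$ vanishing at infinitely many of them. Its
degree $n$ in $w$ is positive. Let $a$ be least such that $\Gamma$ has type
$(a,n)$.

Regard $(x,w)$ as coordinates on the tangent bundle of ${\mathbb P}^1_K$.
Adding a section $\Delta$ at infinity gives a ruled surface $\Sigma$ with
$\Delta^2=-2$. Let $\Phi$ be the class of a fiber. The canonical class is
$-2\Delta-4\Phi$. The closure of $\Gamma=0$, again written $\Gamma$, has class
$(a+2n)\Phi+n\Delta$. So $\Gamma\cdot\Phi=n$ and $\Gamma\cdot\Delta=a$.

We measure heights of $z$ by degrees on the curve $T$ of 4.1. The height
for $\Phi$ is $H$. The height for $\Delta$ counts the poles of $d\alpha/dt$
as a section of $\alpha^*T_{{\mathbb P}^1}$, so it is at most $\deg\Pi$. On
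the integral curve $\Gamma$, heights are asymptotically proportional to
degrees. Thus (\ref{Pi}) gives
$$a\leq(2r-2)n .$$

Next, blow up the closed point $(\beta,\beta')$ of $\Sigma$, which is
separable of degree $d$. (Compare the Liouville estimate of [MR].) The
exceptional divisor has degree $dm$ on the strict transform of $\Gamma$.
The height of $z$ for this effective divisor is at least its local height
at $v$ minus $O(1)$, and so at least $eH-O(1)$. Comparing with $\Phi$ again,
we get $e\leq dm/n$. In particular, $m\geq 1$.

Finally, $\Gamma$ has infinitely many separable points, so it is
geometrically reduced. Its geometric components are conjugate, so their
number $s$ is at most $n$. It has multiplicity $m$ at each of the $d$
conjugates of $(\beta,\beta')$. The genus formula and adjunction give
\begin{align*}
d\,m(m-1)&\leq 2p_a(\Gamma)-2+2s\\
&\leq(2n^2+2an)-(4n+2a)+2n=2(n-1)(n+a).
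\end{align*}
Since $a\leq(2r-2)n$, this proves the second inequality. \qed

4.4 {\bf Proof of Theorem 4:} Polynomials of type $((2r-2)n_0,n_0)$ form a
$K$-vector space of dimension greater than $(2r-1)n_0^2$. Multiplicity $m_0$
at $(\beta,\beta')$ imposes at most $dm_0(m_0+1)/2$ linear conditions. So a
non-zero $\Psi$ with this multiplicity exists for
$n_0=\lceil(m_0+1)\sqrt{d/(4r-2)}\,\rceil$. As $m_0\to\infty$, the quantity
$(a_0+2rn_0)/m_0$ tends to $\sqrt{(4r-2)d}$, which is at least $2r$. Hence
4.3 provides a curve $\Gamma$ whenever $E_r(\beta)>e>\sqrt{(4r-2)d}$.

For (1), take such an $e$, if there is one. If $m=1$, then $n\geq\nu_r$ and
$e\leq d/\nu_r$. If $m\geq 2$, then (\ref{key}) gives
$dm^2/2\leq(4r-2)n^2$, and so $e\leq dm/n\leq\sqrt{(8r-4)d}$.

For (3), note that $d/2\geq\sqrt{(4r-2)d}$. Suppose $E_r(\beta)>e>d/2$. Then
(\ref{key}) gives $n\leq 2m-1$. If $m=1$, then $n=1$ and $\delta\leq 2r-2$.
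If $m\geq 2$, then $n(n-1)<4m(m-1)$, and (\ref{key}) gives $d<16r-8$. Both
are excluded.

For (2), suppose $E_r(\beta)>2r+\delta$. Apply 4.3 to an equation of type
$(\delta,1)$, with $m_0=1$. The factor $\Gamma$ has type $(2r-2,1)$ and
vanishes at $(\beta,\beta')$. This contradicts $\delta>2r-2$. \qed

\section{Explicit formulas and the exponent hierarchy}

5.0 Let $f$ be the minimal polynomial of $\beta$. The hypothesis in
[KTV, 4.0] is that $y^\ell=f(x)$ has KS map of maximal rank, where $\ell$ is
prime to $pd$. For $d\geq 3$, this forces $\ell=2$. Indeed, the KS pairing is
invariant under $y\mapsto\zeta y$, where $\zeta^\ell=1$. So it pairs the
regular differentials $A(x)\,dx/y$ only with those of the form
$A(x)\,dx/y^{\ell-1}$. These two spaces have dimensions
$\lfloor(d-1)/\ell\rfloor$ and $\lfloor((\ell-1)d-1)/\ell\rfloor$, which
differ when $\ell\geq 3$. The bound $(d+3+4r)/2$ is the limit as
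$\ell\to\infty$; for $\ell=2$ the inequality of [KTV, 4.0] gives
$(d+5)/2+4r$.

So let $\ell=2$, with $p$ and $d$ odd and $g=(d-1)/2\geq 2$. By [KTV, 5.2],
the KS matrix is a non-zero multiple of
$$\left({\rm Tr}_{K(\beta)/K}\,
\frac{\beta^{i+j}\beta'}{f_x(\beta)}\right)_{0\leq i,j<g}.$$
By Euler's formula for the traces of $\beta^i/f_x(\beta)$, its kernel is
\begin{equation}\label{ker}
\{B\in K[x]:\ \deg B<g,\ B(\beta)\beta'=A(\beta)\text{ for some $A$ with }
\deg A\leq g\}.
\end{equation}
Multiplying an equation of type $(\delta,1)$ by powers of $x$, we see that
this kernel has dimension at least $g-1-\delta$. Thus $\delta\geq\rho-1$. So
the hypothesis $\delta>2r-2$ of Theorem 4 holds as soon as $\rho\geq 2r$. In
particular it holds in maximal rank throughout the range $r<(d-3)/4$ of
[KTV, 4.0], where Theorem 4(2) gives $E_r(\beta)\leq(d-3)/2+2r$.

5.1 Let $d\geq 2$ be prime to $p$, and let $\gamma\in K_\infty$ be the root
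of $\gamma^d=1+1/t$ with constant term $1$. It has degree $d$, and it has
exponent $d$ by [O]. Examples with exponent $d/2$ are due to Voloch (see
[KTV, 6.1]). The point of the next theorem is that the KS rank can be
maximal at the same time.

\begin{thm}
For $j\geq 2$, the series $\beta=\gamma^{j-1}+t/\gamma$ has degree $d$, and
$E_1(\beta)\geq d/j$.

{\rm (1)} If $d>(8r-4)j^2$, then $\nu_r=j$ and $E_r(\beta)=d/j$.

{\rm (2)} If $j=2$, $p$ and $d$ are odd, and $d\geq 5$, then $y^2=f(x)$ has
KS map of maximal rank. If also $d\geq 16r-8$, then $E_r(\beta)=d/2$.
\end{thm}

{\bf Proof:} We have $\gamma'=c\gamma$, where $1/c=-t(t+1)d$. So
$\beta=x(\gamma)$ and $\beta'=w(\gamma)$, where
$$x(u)=u^{j-1}+t/u,\qquad w(u)=(j-1)c\,u^{j-1}+(1-ct)/u .$$
Now $w-(j-1)c\,x=(1-jct)/u$, and $1-jct\neq 0$. Since
$\beta'\in K(\beta)$, this shows that $K(\beta)=K(\gamma)$. It also shows
that $w(u)$ generates $K(u)$ over $K(x(u))$, an extension of degree $j$.

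For $q\equiv 1\pmod d$, put $u_q=\gamma^{1-q}\in K$. It has height
$(q-1)/d$, and $v(\gamma-u_q)=v(\gamma^q-1)=q$. So $x(u_q)$ has height at
most $j(q-1)/d+1$, and $v(\beta-x(u_q))\geq q-1$. Hence
$E_r(\beta)\geq E_1(\beta)\geq d/j$.

Suppose that $\Psi$ vanishes at $(\beta,\beta')$, has degree less than $j$
in $w$, and has total degree less than $d/j$. The exponents of the Laurent
polynomial $\Psi(x(u),w(u))$ lie in an interval of length less than $d$.
As it vanishes at $\gamma$, it is zero. Since $w(u)$ has degree $j$ over
$K(x(u))$, we conclude that $\Psi=0$.

In (1), a polynomial of type $((2r-2)n,n)$ with $n<j$ has total degree at
most $2rn<d/j$. So $\nu_r\geq j$, and Theorem 4(1) gives $E_r(\beta)=d/j$ and
then $\nu_r=j$.

In (2), an element of (\ref{ker}) gives $\Psi=Bw-A$, of total degree at
most $g<d/2$. So the kernel is zero. The last assertion follows from 5.0
and Theorem 4(3). \qed

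5.2 Thus the hierarchy asked about in [KTV, 6.1] has arbitrarily many steps
as $d$ grows, already for first order deformations. On the other hand,
maximal rank of $y^2=f(x)$ does not give the exponent $2$ expected there,
nor any bound independent of $d$.

\section{Remarks and questions}

6.0 One would like to know $c(X)$ for each curve, and above all for a
general one. We have not achieved this. When $V$ is strongly semistable,
Theorem 2 gives only $c(X)\leq 2$. The curves of 3.2 show that this is best
possible for that class, since $V$ becomes a sum of two line bundles of
equal degree on an \'etale cover. But these curves are far from general.
Does a general curve have $c(X)<2$? Specializing to a curve like that of
2.2 does not settle this, because a horizontal curve can degenerate to an
inseparable cover of another one.

6.1 If $L_0$ is not $p$-closed, its $p$-curvature is a non-zero map
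$(V/L_0)^{-p}\to L_0^{-1}$. So $\deg L_0\leq p\sigma$, and the bound
$(2g-2)/(2g-2-\sigma)$ is never less than $1+1/p$. The example of 2.2 is
therefore close to the limit of the method. We do not know whether a
non-isotrivial curve can have $c(X)\leq 1$.

6.2 For $p=2$, Theorem 3 shows that (\ref{rank}) is the best bound for
curves of rank at least $\rho$, provided $\rho^*<g$. We have not decided
whether the bound $2$ is best in the remaining cases. The computation of
the rank in 3.2 uses that $p$ is odd.

6.3 For $d<16r-8$ we have only parts (1) and (2) of Theorem 4, and we do
not know whether they are sharp. Does $\delta>2r-2$ always imply
$E_r(\beta)\leq d/2$?

\end{document}
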